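\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfE}{\mathbf E}
\newcommand{\bfP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathsf d}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of a multivariate Berry--Esseen theorem]
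{A short proof of the multivariate Berry--Esseen theorem for
time-dependent expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Lepp\"anen's Berry--Esseen bound
over convex sets for time-dependent compositions of uniformly expanding maps.
Stein's method and the induction over partial sums are replaced by one
Fourier inversion formula for an exponentially tilted density. The argument
removes the two hypotheses on the covariances of partial sums and lowers the
dimensional factor from $d^{13/4}$ to $d^{3/2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a normalized sum of $N$ independent, identically distributed random
variables with a finite third moment, the theorem of Berry and Esseen
\cite{Berry,Esseen} bounds the error in the central limit theorem (CLT) by
$O(N^{-1/2})$. For a random vector $W$ in $\bR^d$, the error is commonly
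measured by
\[
d_c(\cL(W),\cN_d)=\sup_{C}|\bfP(W\in C)-\cN_d(C)|,
\]
where $\cN_d$ is the standard normal law and $C$ ranges over convex Borel
sets. Bounds for independent summands with polynomial dependence on $d$ are
due to G\"otze \cite{Gotze}, Bentkus \cite{Bentkus} and Rai\v{c} \cite{Raic},
among others, and a recent preprint of Ling \cite{Ling} gives a constant
independent of $d$. Fang \cite{Fang} treated bounded, locally dependent
vectors.

Lepp\"anen \cite{L} extended Fang's method to sums
$\sum_n\varphi_n\circ T_n\circ\dots\circ T_1$, where the $T_n$ are
full-branch expanding maps and the $\varphi_n$ are H\"older continuous.
His proof expands the Stein equation into seven terms, decomposes each of
them further, and closes the estimates by an induction over partial sums.
The induction requires two hypotheses, (C1) and (C2), which compare the
covariance matrices of these sums. To our knowledge this is the only existing
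proof of the theorem.

The purpose of this paper is to give a simpler proof, which needs neither
hypothesis. It has two parts. First, the moment generating function of the
sum has no zeros in a complex ball whose radius does not depend on $N$.
Second, this fact alone implies the bound on $d_c$.

The first part is not new in substance. It is a weak form of the sequential
complex Ruelle--Perron--Frobenius theorems of Hafouta and Kifer \cite{HK},
Hafouta \cite{H20}, and Dolgopyat and Hafouta \cite{DH}, who used them to
prove univariate Berry--Esseen bounds. See \cite{DrH} for the spectral method
with vector-valued observables of random maps. We prove the little that we
need directly.

The second part belongs to the method of cumulants, which goes back to
Statulevi\v{c}ius \cite{Stat} when $d=1$. Our condition on the generating
function is close to the one defining Zaitsev's class $\cA_d(\tau)$
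\cite{Zaitsev}, for which he estimated the Prokhorov distance. Fourier
estimates of $d_c$ are classical \cite{BR}, but the usual passage from
characteristic functions to measures loses a factor at least exponential in
$d$; see for instance the factor $(d+1)^{(d+1)/2}$ in \cite{MN}. We avoid the
loss by inverting at a saddle point, an idea of Cram\'er, Esscher and Daniels
\cite{Daniels} (see also \cite{BG}). The resulting identity
\eqref{eq:identity} is the inversion formula for the Segal--Bargmann transform
\cite{Bargmann} with a cutoff inserted. What we believe to be new is its use
in Section~\ref{sec:tilt}. We tilt first and smooth afterwards, so that no
contour has to be shifted, and a one-sided estimate then removes the tilt.

\subsection*{Organization and notation}
Section~\ref{sec:results} describes the model and states the theorem.
Section~\ref{sec:prelim} records two standard lemmas, and
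Section~\ref{sec:proof} proves the theorem. Both lemmas are proved in
Appendix~\ref{sec:app}, so no result of the papers cited above is used.

For $z,w\in\bC^d$, $\|z\|$ is the Euclidean norm and
$z\cdot w=\sum_i z_iw_i$, without complex conjugation. The density of $\cN_d$
is $\phi$, and $Z,Z'$ are independent vectors with law $\cN_d$. We write
$\mu(f)=\int f\,d\mu$, and $\lambda_{\min}$, $\lambda_{\max}$ for the extreme
eigenvalues of a symmetric matrix.

\section{Setting and statement of main result}\label{sec:results}

\subsection{The time-dependent system}
The model is that of \cite{L}. Let $(M,\sd)$ be a metric space of diameter at
most $1$ with a Borel probability measure $\lambda$, and fix
$\alpha\in(0,1]$. For a scalar or vector-valued function $f$ on $M$, put
\[
|f|_\alpha=\sup_{x\ne y}\frac{\|f(x)-f(y)\|}{\sd(x,y)^\alpha},
\qquad \|f\|_\alpha=\|f\|_\infty+|f|_\alpha .
\]
For scalar functions, $\|fg\|_\alpha\le\|f\|_\alpha\|g\|_\alpha$. A bound on
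such a norm for an element of $L^1(\lambda)$ means that some version of it
satisfies the bound.

Each measurable map $T_n:M\to M$, $n\ge1$, comes with a countable measurable
partition of $M$ whose elements it maps bijectively onto $M$. Write
$\cT_{j,k}=T_k\circ\dots\circ T_j$ (the identity if $k<j$) and
$\cT_k=\cT_{1,k}$. Let $\cA(\cT_{j,k})$ be the partition into cylinders, that
is, sets of points with a given itinerary under $T_j,\dots,T_k$. Then
$\cT_{j,k}$ maps each cylinder bijectively onto $M$.

\smallskip
\noindent\textbf{Assumptions (UE).} There are an integer $p\ge1$ and constants
$\Lambda>1$, $K'\ge1$, $K>0$ such that the following hold for all $j,m\ge1$,
$a\in\cA(\cT_{j,j+m-1})$ and $x,y\in a$.
\begin{itemize}
\item[(UE:1)] If $m=p$, then
$\sd(\cT_{j,j+m-1}x,\cT_{j,j+m-1}y)\ge\Lambda\,\sd(x,y)$.
\item[(UE:2)] If $m<p$, then
$\sd(x,y)\le K'\sd(\cT_{j,j+m-1}x,\cT_{j,j+m-1}y)$.
\item[(UE:3)] The density $\zeta_a=d(\cT_{j,j+m-1})_*(\lambda|_a)/d\lambda$
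exists, and $|\log\zeta_a|_\alpha\le K$ if $\lambda(a)>0$.
\end{itemize}

\subsection{Main result}
Let $\mu$ be a probability measure whose density $\rho$ with respect to
$\lambda$ satisfies $|\log\rho|_\alpha\le A$. Let $L\ge1$, and let
$\varphi_n:M\to\bR^d$ satisfy
\begin{equation}\label{eq:obs}
\mu(\varphi_n\circ\cT_n)=0,\qquad \|\varphi_n\|_\alpha\le L\qquad(n\ge0).
\end{equation}
On the probability space $(M,\mu)$ define
\[
S_N=\sum_{n=0}^{N-1}\varphi_n\circ\cT_n,\qquad
\Sigma_N=\mu(S_N\otimes S_N),\qquad W_N=\Sigma_N^{-1/2}S_N .
\]
A \emph{system constant} is one that depends only on
$A,\alpha,K,K',\Lambda,p$.

\begin{thm}\label{thm:main}
Assume (UE:1--3), $|\log\rho|_\alpha\le A$ and \eqref{eq:obs}. There is a
system constant $\bfC$ such that, whenever $\Sigma_N$ is invertible,
\[
d_c(\cL(W_N),\cN_d)\le \bfC\, d^{3/2}L^3\,N\lambda_{\min}^{-3/2}(\Sigma_N).
\]
\end{thm}

Since $d,L\ge1$, the following is immediate.

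\begin{cor}\label{cor:L}
Under the same assumptions, for any $C_0,C_0'\ge1$ and $K_0\ge0$,
\begin{align*}
d_c(\cL(W_N),\cN_d)\le{}&
\bigl(d^{13/4}\bfC\,2^{3K_0/2}C_0^{3/2}L^5+2(C_0')^{3/2}\bigr)\\
&\times\max\bigl\{N\lambda_{\min}^{-3/2}(\Sigma_N),
\lambda_{\min}^{-1/2}(\Sigma_N)\bigr\}.
\end{align*}
In particular, $W_N$ converges in distribution to $\cN_d$ if
$\lambda_{\min}^{-1}(\Sigma_N)=o(N^{-2/3})$.
\end{cor}

This is the conclusion of the main theorem of \cite{L}. There it is proved
under the additional conditions (C1) and (C2), which read
\[
\lambda_{\max}(\Sigma_I)\le
\max\{C_0'(\delta_2-\delta_1)^{-K_0},\,C_0\lambda_{\min}(\Sigma_J)\}
\qquad(0\le\delta_1\le\delta\le\delta_2\le1).
\]
Here $I=[\delta_1N,\delta_2N)$, $J$ is the longer of the two intervals into
which $\delta N$ cuts $I$, and $\Sigma_I$ is the covariance matrix of the sum
over $n\in I$.

\begin{remark}
(a) We use the norm of $\varphi_n$ only through
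$\|z\cdot\varphi_n\|_\alpha\le L\|z\|$. If the bound in \eqref{eq:obs} is read
coordinatewise, replace $L$ by $\sqrt d\,L$. The factor in
Theorem~\ref{thm:main} becomes $d^3L^3$, and Corollary~\ref{cor:L} still
follows.

(b) The statement in \cite{L} does not list $p$ among the parameters of
$\bfC$, but the proof there does, and this dependence is necessary. On $[0,1)$
with Lebesgue measure, let $T_n$ be the doubling map if $p$ divides $n$ and
the identity otherwise, and let $\varphi_n(x)=x-1/2$. For $N=p$, conditions
(C1) and (C2) hold with absolute constants and the maximum in
Corollary~\ref{cor:L} is $O(1/N)$, yet $W_N$ is uniformly distributed.
\end{remark}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}
\emph{Step 1: the generating function.} We write $\mu(e^{z\cdot S_N})$ as a
product of $N$ factors. Loss of memory keeps each factor within $1/2$ of $1$
when $\|z\|$ is small. Cauchy's estimate then gives
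$\log\mu(e^{z\cdot W_N})=z\cdot z/2+O(\tau\|z\|^3)$ on a ball of radius of
order $1/\tau$, where $\tau$ is of order
$L^3N\lambda_{\min}^{-3/2}(\Sigma_N)$.

\emph{Step 2: tilted inversion.} We add to $W_N$ a small independent vector
$U$ whose characteristic function has compact support, and put $V=W_N+U$.
The density of $V$ under the weight $e^{-U\cdot V}$ is exactly $\phi$ times a
Gaussian average of the normalized generating function. It follows that $V$
is within $O(d^{3/2}\tau)$ of $\cN_d$ in total variation. The usual smoothing
inequality removes $U$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loss of memory}
Let $P_n$ be the transfer operator of $T_n$, defined by
$\lambda(g\,P_nf)=\lambda(f\,g\circ T_n)$ for $f\in L^1(\lambda)$ and
$g\in L^\infty(\lambda)$. Put $\cP_{j,k}=P_k\cdots P_j$ (the identity if
$k<j$) and $\cP_k=\cP_{1,k}$. These operators preserve integrals, and
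\begin{equation}\label{eq:pull}
\cP_n(f\,g\circ\cT_n)=g\,\cP_nf .
\end{equation}

\begin{lem}\label{lem:loss}
There are system constants $C_\#\ge1$ and $q\in(0,1)$ such that, for all
$j\ge1$, $m\ge0$ and H\"older continuous $f:M\to\bC$,
\[
\|\cP_{j,j+m-1}f\|_\alpha\le C_\#\|f\|_\alpha,
\qquad\text{and}\qquad
\|\cP_{j,j+m-1}f\|_\alpha\le C_\#q^m\|f\|_\alpha\quad\text{if }\lambda(f)=0.
\]
\end{lem}

\subsection{Smoothing}
The next lemma is a form of the classical smoothing inequality for convex
sets; compare \cite{BR,Gotze}.

\begin{lem}\label{lem:smooth}
If $W,U$ are independent random vectors in $\bR^d$, $\ve>0$ and
$\bfE\|U\|^2\le\ve^2$, then
\[
d_c(\cL(W),\cN_d)\le2\,d_c(\cL(W+U),\cN_d)+6\sqrt d\,\ve .
\]
\end{lem}

We apply it with the Jackson kernel
$\frac{3}{8\pi}\bigl(\frac{\sin(y/4)}{y/4}\bigr)^4$. This is a probability
density on $\bR$ with mean $0$ and variance $12$, whose characteristic function
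vanishes outside $[-1,1]$. Given $r>0$, let $U$ be $\sqrt d/r$ times a vector
of $d$ independent variables with this density. Then $U$ has a continuous
density $\eta$, and $\hat\eta(t)=\bfE e^{it\cdot U}$ satisfies
\begin{equation}\label{eq:kernel}
|\hat\eta(t)|\le\one_{\{\|t\|\le r\}},\qquad
\bfE\|U\|^2=12d^2/r^2\le(4d/r)^2 .
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The generating function}

\begin{prop}\label{prop:mgf}
There is a system constant $\theta>0$ such that, on the ball
$\{z\in\bC^d:\|z\|<\theta/L\}$, we have $\mu(e^{z\cdot S_N})=e^{F(z)}$ with
$F$ holomorphic, $F(0)=0$ and $|F|\le N$.
\end{prop}

\begin{proof}
Since $|\log\rho|_\alpha\le A$ and $\lambda(\rho)=1$, we have
$\|\rho\|_\alpha\le(1+A)e^A$. Set
\[
H=1+C_\#(1+A)e^A,\qquad \theta=\frac{1-q}{8C_\#H^2}.
\]
Fix $z$ in the ball and put $u_n=z\cdot\varphi_n$, so that
$\|e^{u_n}-1\|_\alpha\le e^\theta-1\le2\theta$. Define
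\[
h_0=\rho,\qquad c_n=\lambda(e^{u_n}h_n),\qquad
h_{n+1}=c_n^{-1}P_{n+1}(e^{u_n}h_n).
\]
We claim that every $h_n$ is well defined, with $\lambda(h_n)=1$ and
$\|h_n\|_\alpha\le H$. This holds for $h_0$. Suppose it holds for
$h_0,\dots,h_n$. For $j\le n$,
\begin{equation}\label{eq:cj}
|c_j-1|=|\lambda((e^{u_j}-1)h_j)|\le2\theta H\le1/2 .
\end{equation}
Thus $h_{j+1}$ is defined and has integral $1$. Moreover
$h_{j+1}=P_{j+1}(h_j+g_j)$, where
\[
g_j=c_j^{-1}(e^{u_j}-c_j)h_j,\qquad\lambda(g_j)=0,\qquad
\|g_j\|_\alpha\le2(2\theta+2\theta H)H\le8\theta H^2 .
\]
Iterating gives $h_{n+1}=\cP_{n+1}\rho+\sum_{j=0}^n\cP_{j+1,n+1}g_j$. By
Lemma~\ref{lem:loss},
\[
\|h_{n+1}\|_\alpha\le H-1+\frac{8\theta H^2C_\#}{1-q}=H,
\]
which proves the claim.

By \eqref{eq:pull} and induction,
$\cP_n(e^{z\cdot S_n}\rho)=c_0\cdots c_{n-1}h_n$. Integrating, we get
$\mu(e^{z\cdot S_n})=c_0\cdots c_{n-1}\ne0$. Hence
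$c_n=\mu(e^{z\cdot S_{n+1}})/\mu(e^{z\cdot S_n})$ is holomorphic in $z$ and
equals $1$ at $z=0$. By \eqref{eq:cj}, the sum of principal logarithms
$F=\sum_{n<N}\log c_n$ has the required properties.
\end{proof}

\subsection{Tilted inversion}\label{sec:tilt}
This step involves no dynamics.

\begin{prop}\label{prop:tilt}
Let $W$ be a bounded random vector in $\bR^d$ with mean zero and identity
covariance matrix, and put $\Psi(z)=e^{-z\cdot z/2}\,\bfE e^{z\cdot W}$.
Suppose that, for some $\tau>0$,
\begin{equation}\label{eq:hyp}
|\Psi(z)|\le e^{\tau\|z\|^3}\qquad
\text{for all $z\in\bC^d$ with $\|z\|\le1/(16\tau)$.}
\end{equation}
Then $d_c(\cL(W),\cN_d)\le1800\,d^{3/2}\tau$.
\end{prop}

\begin{proof}
We may assume that $d^{3/2}\tau\le1/128$. Put $r=1/(32\tau)$ and
$\ve=4d/r=128d\tau\le1$. Take $U$ as in \eqref{eq:kernel}, independent of $W$,
and let $V=W+U$.

For $x,t\in\bR^d$ and $z=x+it$ we have
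$z\cdot z/2-z\cdot x=-(\|x\|^2+\|t\|^2)/2$. Fourier inversion for $\eta$
therefore gives
\begin{equation}\label{eq:identity}
\begin{split}
\bfE\bigl[\eta(x-W)e^{x\cdot(W-x)}\bigr]
&=(2\pi)^{-d}\int_{\bR^d}\hat\eta(t)\,\bfE e^{(x+it)\cdot(W-x)}\,dt\\
&=\phi(x)\int_{\bR^d}\hat\eta(t)\,\Psi(x+it)\,\phi(t)\,dt .
\end{split}
\end{equation}
Let $B\subset\bR^d$ be any Borel set, and integrate \eqref{eq:identity} over
$B_r=B\cap\{\|x\|\le r\}$. The substitution $x=W+u$ turns the left side into
$\bfE[\one_{B_r}(V)e^{-U\cdot V}]$. On the right side only points with
$\|x+it\|\le2r=1/(16\tau)$ contribute, so \eqref{eq:hyp} applies. Write
$\xi=Z+iZ'$. Using $e^y\le1+ye^y$, we obtain
\begin{equation}\label{eq:weighted}
\begin{split}
\bfE\bigl[\one_{B_r}(V)e^{-U\cdot V}\bigr]
&\le\bfE\bigl[\one_B(Z)\,e^{\tau\|\xi\|^3}\one_{\{\|\xi\|\le2r\}}\bigr]\\
&\le\cN_d(B)+\tau\,
\bfE\bigl[\|\xi\|^3e^{\tau\|\xi\|^3}\one_{\{\|\xi\|\le2r\}}\bigr].
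\end{split}
\end{equation}

We estimate the last term. If $\|\xi\|\le2r$ and $\tau\|\xi\|^3>1$, then
$\|\xi\|^2\ge\tau^{-2/3}\ge16d$, and so
$\tau\|\xi\|^3\le\|\xi\|^2/16\le\|\xi\|^2/8-d$. Since $\|\xi\|^2$ is
chi-square distributed with $2d$ degrees of freedom,
\begin{gather*}
\bfE\bigl[e^{2\tau\|\xi\|^3}\one_{\{\|\xi\|\le2r\}}\bigr]
\le e^2+e^{-2d}\,\bfE e^{\|\xi\|^2/4}=e^2+e^{-2d}2^d\le9,\\
\bfE\|\xi\|^6=2d(2d+2)(2d+4)\le49d^3 .
\end{gather*}
By Cauchy--Schwarz, the last term of \eqref{eq:weighted} is at most
$21d^{3/2}\tau\le\sqrt d\,\ve$.

It remains to remove the weight. We have $1\le e^{-y}+|y|$ for every real
$y$, and $(\bfE\|V\|^2)^{1/2}\le\sqrt d+\ve\le2\sqrt d$. Hence
\begin{align*}
\bfP(V\in B)
&\le\bfE\bigl[\one_{B_r}(V)e^{-U\cdot V}\bigr]+\bfE|U\cdot V|+\bfP(\|V\|>r)\\
&\le\cN_d(B)+\sqrt d\,\ve+2\sqrt d\,\ve+2\sqrt d/r
\;\le\;\cN_d(B)+4\sqrt d\,\ve .
\end{align*}
The same inequality holds for the complement of $B$, so
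$|\bfP(V\in B)-\cN_d(B)|\le4\sqrt d\,\ve$. Lemma~\ref{lem:smooth} now gives
$d_c(\cL(W),\cN_d)\le14\sqrt d\,\ve=1792\,d^{3/2}\tau$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}
Put $R=\theta\lambda_{\min}^{1/2}(\Sigma_N)/L$ and $\tau=2N/R^3$. By
Proposition~\ref{prop:mgf}, the function $G(z)=F(\Sigma_N^{-1/2}z)$ is
holomorphic for $\|z\|<R$, where it satisfies $|G|\le N$ and
$e^{G(z)}=\mu(e^{z\cdot W_N})$. Expand $G=\sum_kG_k$ in homogeneous
polynomials. Cauchy's estimate on complex lines through the origin gives
\[
|G_k(z)|\le N(\|z\|/R)^k .
\]
Since $W_N$ is centered with identity covariance, $G_0=G_1=0$ and
$G_2(z)=z\cdot z/2$. Taking $k=2$ and a real unit vector $z$, we get
$R^2\le2N$, that is, $1/\tau\le R$. For $\|z\|\le1/(16\tau)$ we therefore have
$\|z\|\le R/2$, and
\[
|G(z)-z\cdot z/2|\le N\sum_{k\ge3}(\|z\|/R)^k\le\tau\|z\|^3 .
\]
Thus $W_N$ satisfies \eqref{eq:hyp} with
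$\tau=2\theta^{-3}L^3N\lambda_{\min}^{-3/2}(\Sigma_N)$.
Proposition~\ref{prop:tilt} gives the theorem with
$\bfC=3600\,\theta^{-3}$. \qed

\appendix

\section{Proofs of Lemmas~\ref{lem:loss} and~\ref{lem:smooth}}\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:loss}}
In \cite{L} this estimate is obtained by the coupling argument of \cite{KKM}.
We instead combine the Lasota--Yorke and Doeblin inequalities in one weighted
norm, in the manner of Hairer and Mattingly \cite{HM}.

Let $m\ge1$ and $\cP=\cP_{j,j+m-1}$. Let $a$ range over the cylinders of
positive measure in $\cA(\cT_{j,j+m-1})$, and let $x_a$ be the preimage of $x$
in $a$. Then $\cP f(x)=\sum_a\zeta_a(x)f(x_a)$. As
$\lambda(\zeta_a)=\lambda(a)$, assumptions (UE:1--3) give
\begin{gather*}
e^{-K}\lambda(a)\le\zeta_a\le e^K\lambda(a),\qquad
|\zeta_a|_\alpha\le Ke^K\lambda(a),\\
\sd(x_a,y_a)^\alpha\le\kappa_m\sd(x,y)^\alpha,\qquad
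\kappa_m=(K'\Lambda^{-\lfloor m/p\rfloor})^\alpha\le K'.
\end{gather*}
The average $f_a$ of $f$ over $a$ satisfies
$|f(x_a)-f_a|\le\kappa_m|f|_\alpha$ and
$\sum_a\lambda(a)|f_a|\le\|f\|_{L^1}$. With $D=(K+1)e^K$, the product rule
therefore yields
\begin{equation}\label{eq:LY}
|\cP f|_\alpha
\le\sum_a\Bigl[|\zeta_a|_\alpha\bigl(|f_a|+\kappa_m|f|_\alpha\bigr)
+\|\zeta_a\|_\infty\kappa_m|f|_\alpha\Bigr]
\le D\bigl(\|f\|_{L^1}+\kappa_m|f|_\alpha\bigr).
\end{equation}
Since $\|g\|_\infty\le|\lambda(g)|+|g|_\alpha$ for every $g$, we get
$\|\cP f\|_\alpha\le(1+2DK')\|f\|_\alpha$. This is the first assertion.

Now let $\lambda(f)=0$. Then $\sum_a\lambda(a)f_a=0$, so
\[
\cP f(x)=\sum_a\bigl(\zeta_a(x)-e^{-K}\lambda(a)\bigr)f_a
+\sum_a\zeta_a(x)\bigl(f(x_a)-f_a\bigr).
\]
The coefficients of $f_a$ in the first sum are nonnegative. Hence
\begin{equation}\label{eq:doeblin}
\|\cP f\|_{L^1}\le(1-e^{-K})\|f\|_{L^1}+\kappa_m|f|_\alpha .
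\end{equation}
Put $b=e^{-K}/(2D)$, $\gamma=1-e^{-K}/2$ and
$\|f\|_*=\|f\|_{L^1}+b|f|_\alpha$. Fix $m_0$ with $\kappa_{m_0}\le b/4$.
For $m=m_0$, \eqref{eq:LY} and \eqref{eq:doeblin} give
\[
\|\cP f\|_*\le\gamma\|f\|_{L^1}+2\kappa_{m_0}|f|_\alpha\le\gamma\|f\|_* .
\]
On functions of integral zero,
$\frac b2\|f\|_\alpha\le\|f\|_*\le\|f\|_\alpha$. For general $m$, apply this
contraction to $\lfloor m/m_0\rfloor$ blocks of length $m_0$, and the first
assertion to the remaining operators. The lemma follows with
$q=\gamma^{1/m_0}$ and $C_\#=2(1+2DK')/(b\gamma)$. \qed

\subsection{Proof of Lemma~\ref{lem:smooth}}
Let $C\ne\emptyset,\bR^d$ be a convex Borel set. Its signed distance function
is
\[
s(x)=\sup\{v\cdot x-c:\ \|v\|=1,\ v\cdot y\le c\text{ for all }y\in C\}.
\]
It is convex and $1$-Lipschitz, and $\{s<0\}\subset C\subset\{s\le0\}$ by the
separation theorem. The supremum is attained, so $\|\nabla s\|=1$ wherever $s$
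is differentiable, which is almost everywhere. The sets $C^t=\{s\le t\}$ are
convex. We first prove the classical estimate
\begin{equation}\label{eq:shell}
|\cN_d(C^t)-\cN_d(C)|\le\sqrt d\,|t|\qquad(t\in\bR).
\end{equation}
(Ball \cite{Ball} obtained the order $d^{1/4}$, which we do not need.)

For $t<t'$ let $\chi=\min\{\max\{s,t\},t'\}$. Since $s$ is convex, $\chi$ has
variation at most $2(t'-t)$ on every line. The one-dimensional normal density
is at most $(2\pi)^{-1/2}$, so integration along lines parallel to $v$ gives
\[
\bfE|v\cdot\nabla\chi(Z)|\le\sqrt{2/\pi}\,(t'-t)\|v\|\qquad(v\in\bR^d).
\]
Average over $v=Z'$, using $\bfE|Z'\cdot w|=\sqrt{2/\pi}\,\|w\|$ and
$\bfE\|Z'\|\le\sqrt d$. This gives
$\cN_d(t<s<t')\le\bfE\|\nabla\chi(Z)\|\le\sqrt d\,(t'-t)$. Hence
$t\mapsto\cN_d(C^t)$ is $\sqrt d$-Lipschitz and $\cN_d(C)=\cN_d(C^0)$, which
proves \eqref{eq:shell}.

Write $\Delta=d_c(\cL(W),\cN_d)$ and $\Delta'=d_c(\cL(W+U),\cN_d)$. By
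Chebyshev's inequality, $\beta=\bfP(\|U\|<2\ve)\ge3/4$. If $\|u\|<2\ve$, then
$C^{-2\ve}-u\subset C\subset C^{2\ve}-u$. For arbitrary $u$ we still have
$C^{-\|u\|}\subset C^{2\ve}-u$ and $C^{-2\ve}-u\subset C^{\|u\|}$.
Conditioning on $U$ and using \eqref{eq:shell}, we find
\begin{align*}
\bfP(W+U\in C^{2\ve})
&\ge\beta\,\bfP(W\in C)+(1-\beta)(\cN_d(C)-\Delta)-\sqrt d\,\ve,\\
\bfP(W+U\in C^{-2\ve})
&\le\beta\,\bfP(W\in C)+(1-\beta)(\cN_d(C)+\Delta)+\sqrt d\,\ve .
\end{align*}
By \eqref{eq:shell} again, both left sides are within $\Delta'+2\sqrt d\,\ve$
of $\cN_d(C)$. Therefore
\[
\beta\,|\bfP(W\in C)-\cN_d(C)|\le\Delta'+(1-\beta)\Delta+3\sqrt d\,\ve .
\]
Taking the supremum over $C$ gives
$(2\beta-1)\Delta\le\Delta'+3\sqrt d\,\ve$. Since $2\beta-1\ge1/2$, the lemma
follows. \qed

\end{document}
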